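\documentclass[english,review]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amssymb,amsthm,hyperref}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Exact Band-center Anomaly for Every Stability Index and the Resolution of the Kernel Polynomial Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Thouless formula exactly at the band center of the weakly disordered one-dimensional Anderson model, for site energies attracted to a stable law of any index $0<\alpha\le2$. The inverse localization length equals its random-phase value times a universal factor $A_\alpha$, which we obtain as an explicit integral. The formula contains the Kappus--Wegner anomaly ($\alpha=2$) and the Lloyd model ($\alpha=1$), and $A_\alpha<1$ for all $\alpha\ne1$. For symmetric disorder the dip of the inverse localization length is a positive sum of Lorentzians. The accompanying peak of the scaled density of states is analytic for $\alpha\ge1$, which includes box disorder. It is a true cusp for $1/4<\alpha\le2/5$ and has infinite height for $\alpha\le1/4$.

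For bounded disorder of strength $W$ we also find the weak-disorder limit of the kernel polynomial estimate with $M$ moments. With the Jackson kernel and box disorder, the estimate moves monotonically from $96/W^2$ to $105.045/W^2$ as $MW^2$ grows, and it reaches the correct value only when $MW^2\to\infty$. A flat-top kernel makes the limiting error exponentially small in $MW^2$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Uncorrelated disorder of any strength localizes the eigenstates of a tight-binding chain \cite{PF}. States near the energy $E$ decay over a distance $\xi(E)$, which Thouless \cite{Thouless} expressed through the integrated density of states $\mathcal N$. For unit hopping,
\begin{equation}
\kappa(E)\equiv\frac1{\xi(E)}=\int\ln|E-E'|\,d\mathcal N(E').\label{eq:Thouless}
\end{equation}
When the site energies are uniform in a box of small width $W$, second-order perturbation theory gives $\xi(E)=24(4-E^2)/W^2$. This amounts to treating the phase of the wave function as uniformly distributed.

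\emph{Band-center Anomaly:} Czycholl et al.\ \cite{Czycholl} found numerically that the perturbative value is wrong at $E=0$, and Kappus and Wegner \cite{KW} traced the discrepancy to a resonance. Derrida and Gardner \cite{DG} obtained $\xi(0)\simeq105.045/W^2$ in place of $96/W^2$, together with the dependence on $E/W^2$. Tessieri et al.\ \cite{Tessieri} derived this dependence from the Hamiltonian map. Campanino and Klein \cite{CK} and Schulz-Baldes \cite{SB} proved that the anomaly exists. Comtet et al.\ \cite{CLTT} placed it in a general theory of random matrices close to the identity, and Tourigny \cite{Tourigny} recently studied the corresponding generalized Lyapunov exponent. All of these works concern disorder of finite variance, for which the phase diffuses.

If the distribution has tails of index $\alpha<2$, the phase moves by jumps and its stationary equation is nonlocal. Lloyd \cite{Lloyd} solved the Cauchy case $\alpha=1$, where $\xi$ has no anomaly, although Titov and Schomerus \cite{TS} found anomalies in higher cumulants. Bienaim\'e and Texier \cite{BT} treated potentials of infinite variance in the continuum, where there is no band center. Anomalous localization has also been reported for heavy-tailed lattice disorder; see the overview by Muminov et al.\ \cite{Muminov}, who add a new solvable family of finite variance. We know of no exact band-center constant for any index other than $1$ and $2$.

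Khan and Amin \cite{KA} applied the kernel polynomial method (KPM) \cite{Weisse,HF} to Eq.~\eqref{eq:Thouless} for box disorder. They observed numerically that it returns the anomalous $\xi(0)$ for large systems, and attributed the anomaly to a cusp-like singularity of the density of states. Their data leave open when the method converges to the correct value and whether the peak is really singular.

Here we answer both questions in the weak-disorder limit, and we solve the anomaly for every index $0<\alpha\le2$. Our main result is that $\kappa(0)$ equals its random-phase value multiplied by
\begin{equation}
A_\alpha=2^{\alpha-1}\exp\left(\int_0^\infty\tanh\frac{\alpha u}{2}\;\frac{e^{-\alpha u}-e^{-u}}{1-e^{-u}}\,\frac{du}{u}\right).\label{eq:A}
\end{equation}
We then determine the line shape, show that the peak of the density of states is differentiable precisely when $\alpha>2/5$, and calculate the KPM estimate as a function of $MW^2$. The work is entirely analytical, and the decimals quoted are values of closed expressions.

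Section~\ref{sec:model} defines the model and the KPM estimate and rewrites the Thouless formula in a Laguerre basis. Section~\ref{sec:results} states and proves the four results. Section~\ref{sec:conclusions} concludes.

\section{Model and Computational Method\label{sec:model}}

\subsection{Anderson Model}

We consider
\begin{equation}
(\mathcal H\psi)_i=-\psi_{i+1}-\psi_{i-1}+Wv_i\psi_i,
\end{equation}
where the $v_i$ are independent copies of a real random variable $v$. Put $\varphi(t)=\langle e^{-itv}\rangle$. The energy scale of the anomaly is the complex number
\begin{equation}
\Delta=1-\varphi(W).
\end{equation}
Our standing assumption is that, for some $0<\alpha\le2$ and $|\theta|<\pi/2$,
\begin{equation}
\frac{1-\varphi(Wt)}{\Delta}\to t^\alpha\quad(t>0),\qquad\arg\Delta\to\theta,\qquad\text{as }W\downarrow0.\label{eq:assume}
\end{equation}

Every distribution with zero mean and finite nonzero variance satisfies Eq.~\eqref{eq:assume}, with $\alpha=2$ and $\Delta\sim W^2\langle v^2\rangle/2$. Box disorder has $\Delta\sim W^2/24$. The assumption also holds for tails $\mathrm{Prob}(\pm v>x)\sim k_\pm x^{-\alpha}$ with $\alpha<2$ and $k_++k_->0$, provided that $v$ is centered when $\alpha>1$ and symmetric when $\alpha=1$ \cite{IL}. For $\alpha\neq1$ one then has
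\[
\Delta\sim\Gamma(1-\alpha)\left(k_+e^{i\pi\alpha/2}+k_-e^{-i\pi\alpha/2}\right)W^\alpha .
\]
The distribution need not have a density.

The function $|1-\varphi|$ is bounded and regularly varying at zero. Potter's bound \cite[Theorem 1.5.6]{BGT} therefore gives, for small $W$ and all $t>0$,
\begin{equation}
|1-\varphi(Wt)|\le C|\Delta|\left(t^{3\alpha/4}+t^{5\alpha/4}\right).\label{eq:Potter}
\end{equation}
In particular $\langle|v|^{\alpha/2}\rangle<\infty$. Throughout, $C$ is a constant that may change from line to line, and $\asymp$ denotes two-sided bounds with positive constants.

We use the complex form of the Thouless formula,
\begin{equation}
\omega(E)=\int\ln(E-E')\,d\mathcal N(E')-\frac{i\pi}2,\qquad\im E>0.
\end{equation}
At every real $E$ its limit from above is
\begin{equation}
\omega(E)=\kappa(E)+i\pi\left[\tfrac12-\mathcal N(E)\right].\label{eq:boundary}
\end{equation}
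For $\im E>0$ we also use the standard Riccati representation \cite{PF,DG},
\begin{equation}
\omega(E)=\langle\ln(X/i)\rangle,\qquad X\overset{\rm law}{=}E-Wv-\frac1X,\qquad\im X\ge\im E,\label{eq:Riccati}
\end{equation}
where $v$ and $X$ are independent on the right-hand side.

\subsection{Kernel Polynomial Method}

For bounded $v$, choose a scale $a$ with $2+W\max|v|\le a\le4$. The averaged Chebyshev moments of an open chain of $N$ sites are $\mu_m=N^{-1}\langle\operatorname{Tr}T_m(\mathcal H/a)\rangle$. The KPM estimate of $\kappa(0)$ is \cite{HF,KA}
\begin{equation}
\kappa_{M,N}=\ln\frac a2-2\sum_{m=1}^{M-1}\frac{g_m\mu_m}{m}\,T_m(0).\label{eq:KPM}
\end{equation}
The damping factors, with $g_0=1$, define $K_M(\vartheta)=(2\pi)^{-1}\sum_{|m|<M}g_{|m|}e^{im\vartheta}$. We require that
\begin{equation}
|K_M(\vartheta)|\le\frac{CM}{(1+M|\vartheta|)^4}\quad(|\vartheta|\le\pi),\qquad\max_m|g_m-g(m/M)|\to0,\label{eq:kernel}
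\end{equation}
for a continuous profile $g$ on $[0,1]$.

The Jackson kernel \cite{Weisse} satisfies these conditions. Indeed, with $\vartheta_M=\pi/(M+1)$,
\[
K_M(\vartheta)=\frac{\sin^2\vartheta_M\,\cos^2[(M+1)\vartheta/2]}{\pi(M+1)(\cos\vartheta-\cos\vartheta_M)^2}\le\frac M\pi,\qquad g(s)=(1-s)\cos\pi s+\frac{\sin\pi s}\pi .
\]
A second choice, familiar from spectral filtering \cite{GS}, is a flat-top kernel $g_m=g(m/M)$. Here $0\le g\le1$ is smooth, equals $1$ on $[0,1/2]$ and vanishes near $1$. It satisfies Eq.~\eqref{eq:kernel} by summation by parts.

\subsection{Laguerre Expansion of the Thouless Formula}

Fourier transformation of the Riccati distribution is a classical device \cite{Halperin,CK}. We combine it with a basis adapted to the symmetry $X\to-1/X$ of the band center. Define $\ell_j(t)$, for $t>0$ and $|w|<1$, by
\begin{equation}
\exp\left(-t\,\frac{1+w}{1-w}\right)=\sum_{j\ge0}\ell_j(t)\,w^j.\label{eq:gen}
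\end{equation}
Thus $\ell_0=e^{-t}$, and $\ell_j=-(2t/j)e^{-t}L^{(1)}_{j-1}(2t)$ for $j\ge1$. Write
\[
(f_1,f_2)_\beta=\int_0^\infty t^{\beta-1}f_1f_2\,dt,\qquad\|f\|_\beta^2=(f,\bar f)_\beta .
\]
Integrating the product of two generating functions gives, for $\beta>0$,
\begin{equation}
\sum_{i,j\ge0}(\ell_i,\ell_j)_\beta\,w^iw'^j=B_\beta\left[\frac{(1-w)(1-w')}{1-ww'}\right]^\beta,\qquad B_\beta=\frac{\Gamma(\beta)}{2^\beta}.\label{eq:Gram}
\end{equation}
The functions $\ell_j$ with $j\ge1$ are complete for $\|\cdot\|_0$, and $(\ell_i,\ell_j)_0=\delta_{ij}/j$. Let $\mathcal O$ and $\mathcal E$ be the closed spans of $\ell_1,\ell_3,\dots$ and of $\ell_2,\ell_4,\dots$ in this norm. For $\beta=1$, Eq.~\eqref{eq:Gram} shows that $\ell_2,\ell_4,\dots$ are orthonormal and orthogonal to $\ell_0$, and that $(\ell_0,\ell_0)_1=1/2$.

All sequences $c=(c_2,c_4,\dots)$ below are indexed by the positive even integers. We set
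\[
\ell[c]=\sum_jc_j\ell_j,\qquad|c|_\beta^2=\sum_jj^{\beta-1}|c_j|^2 .
\]

\begin{lemma}\label{lem:norm}
Let $0\le\beta\le2$.

(a) $\frac12|c|_\beta^2\le\|\ell[c]\|_\beta^2\le2|c|_\beta^2$.

(b) If $\|f\|_\beta<\infty$, then $c_j=(\ell_j,f)_1$ satisfies $|c|_\beta^2\le2\|f\|_\beta^2$.
\end{lemma}

\begin{proof}
In (a) it suffices to treat finite sequences. We have $\|\ell[c]\|_0=|c|_0$. With $c_0=0$, Eq.~\eqref{eq:Gram} gives
\begin{equation}
\|\ell[c]\|_2^2=\sum_jj|c_j|^2+\frac14\sum_{j=0,2,\dots}(j+1)|c_j+c_{j+2}|^2\le2|c|_2^2.\label{eq:two}
\end{equation}
Interpolation between weighted $L^2$ spaces \cite{SW} yields the upper bound in (a) for all $\beta$. For (b), take a finite sequence $c'$. Then
\[
\Big|\sum_jc'_jc_j\Big|=|(\ell[c'],f)_1|\le\|\ell[c']\|_{2-\beta}\|f\|_\beta\le\sqrt2\,|c'|_{2-\beta}\|f\|_\beta ,
\]
and $|\cdot|_\beta$ is the norm dual to $|\cdot|_{2-\beta}$. Taking $f=\ell[c]$ in (b) gives the lower bound in (a).
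\end{proof}

For $\im E>0$ put
\begin{equation}
f(t)=\langle e^{-it/X}\rangle,\qquad D(t)=e^{iEt}\varphi(Wt).
\end{equation}
Then $|f|\le1$, and Eq.~\eqref{eq:Riccati} says that $\langle e^{itX}\rangle=Df$. In the variable $w=(X-i)/(X+i)$, the map $X\to-1/X$ is $w\to-w$. Hence Eq.~\eqref{eq:gen} gives
\begin{equation}
Df-\ell_0=\sum_{j\ge1}\langle w^j\rangle\ell_j,\qquad f-\ell_0=\sum_{j\ge1}(-1)^j\langle w^j\rangle\ell_j.\label{eq:series}
\end{equation}
Both series converge in $\|\cdot\|_0$, because $\sum_j|w|^{2j}/j=\ln(|X+i|^2/4\im X)$ has a finite mean. Their difference and sum show that
\begin{equation}
(1-D)f\in\mathcal O,\qquad\tfrac12(1+D)f-\ell_0\in\mathcal E.\label{eq:parity}
\end{equation}

Frullani's integral gives $\int_0^\infty e^{-t}(e^{-it/X}-e^{itX})\,dt/t=\ln(X/i)$. We may average under the integral, since $X$ and $1/X$ have moments of order $\alpha/2$. Therefore
\begin{equation}
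\omega=(\ell_0,(1-D)f)_0.\label{eq:omega}
\end{equation}
The two series in Eq.~\eqref{eq:series} have equal norms. Subtracting the squared norms and using Eq.~\eqref{eq:omega}, we get
\begin{equation}
2\re\omega=\int_0^\infty(1-|D|^2)\,|f|^2\,\frac{dt}t.\label{eq:energy}
\end{equation}
These identities are exact at every $W$. The random-phase approximation sets $\langle w^j\rangle=0$, that is, $f=\ell_0$. At $E=0$ it predicts $\omega\sim B_\alpha\Delta$, which is $W^2/96$ for box disorder.

\section{Analytical Results\label{sec:results}}

\subsection{Localization Length at the Band Center}

\begin{result}\label{res:center}
As $W\to0$, $\omega(0)=A_\alpha B_\alpha\Delta+o(|\Delta|)$, with $A_\alpha$ given by Eq.~\eqref{eq:A}. In particular,
\begin{equation}
\frac1{\xi(0)}\sim A_\alpha\,\frac{\Gamma(\alpha)}{2^\alpha}\,\langle1-\cos Wv\rangle .
\end{equation}
\end{result}

The factor $A_\alpha$ depends on the index alone, and not on the skewness of the disorder. To prove the result we replace $\ell_0$ in Eq.~\eqref{eq:omega} by a test function for which the unknown $f$ drops out at leading order. We construct it by Mellin transformation, a tool used for other random matrix products in Refs.~\cite{Calan,GGG}.

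\begin{lemma}\label{lem:h}
Let $s_*=\alpha+\min(\alpha,1)$. There is a bounded real function $h$ with $\|h-\ell_0\|_0<\infty$ and $|h(t)|\le C_dt^{-d}$ for every $0<d<s_*$, such that
\begin{equation}
h-\ell_0\in\mathcal E,\qquad(h,\ell_j)_\alpha=0\quad(j=2,4,\dots),\qquad(h,\ell_0)_\alpha=A_\alpha B_\alpha.\label{eq:h}
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{equation}
R(s)=\exp\int_0^\infty(\cosh su-1)\,Y(u)\,du,\qquad Y(u)=\frac{e^{-\alpha u}-e^{-u}}{u(1-e^{-u})\sinh\alpha u}.\label{eq:R}
\end{equation}
This function is even and analytic for $|\re s|<s_*$. It has $R(0)=1$ and $2^{\alpha-1}R(\alpha)=A_\alpha$. Near $u=0$ we have $Y=(1-\alpha)/(\alpha u^2)+O(1/u)$. Consequently, uniformly in closed substrips,
\[
\ln|R(d+iy)|=-\frac{\pi(1-\alpha)}{2\alpha}|y|+O(\ln(2+|y|)).
\]
By Stirling's formula, $\Gamma R$ decays on vertical lines as $e^{-\pi|y|/2\alpha}$, up to a power of $|y|$. This justifies the contour shifts and the uses of Parseval's formula below. Set
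\begin{equation}
h(t)=\frac1{2\pi i}\int_{\re s=d}\Gamma(s)R(s)\,t^{-s}\,ds,\qquad0<d<s_*.\label{eq:hdef}
\end{equation}
The bound $|h|\le C_dt^{-d}$ is immediate. The Mellin transform of $h-\ell_0$ is $\Gamma(s)[R(s)-1]$, which is analytic across $\re s=0$. Hence $h-\ell_0$ vanishes as a positive power of $t$ at $t=0$.

Malmst\'en's formula for $\ln\Gamma$ implies, for $|\re s|<p$,
\[
\ln\frac{\Gamma(p+s)}{\Gamma(p-s)}=2\int_0^\infty\left[se^{-u}-\frac{e^{-pu}\sinh su}{1-e^{-u}}\right]\frac{du}u .
\]
Since $\cosh(\alpha+s)u-\cosh(\alpha-s)u=2\sinh\alpha u\sinh su$, it follows that
\[
\frac{R(\alpha+s)}{R(\alpha-s)}=\frac{\Gamma(1+s)\,\Gamma(\alpha-s)}{\Gamma(1-s)\,\Gamma(\alpha+s)},\qquad|\re s|<\min(\alpha,1).
\]
In other words, $S(s)=\Gamma(\alpha+s)R(\alpha+s)/\Gamma(1+s)$ is even. The Mellin transform of $t^\alpha h$ is $s\Gamma(s)S(s)$.

By Eq.~\eqref{eq:gen}, the Mellin transform of $\ell_j$ is $\Gamma(s)p_j(s)$, where
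\begin{equation}
\sum_jp_j(s)w^j=\left(\frac{1-w}{1+w}\right)^s.\label{eq:pj}
\end{equation}
The $p_j$ are polynomials with $p_j(-s)=(-1)^jp_j(s)$, and $p_j(0)=0$ for $j\ge1$. For $j\ge1$, Parseval's formula gives
\begin{align*}
(h-\ell_0,\ell_j)_0&=\frac1{2\pi}\int_{\mathbb R}|\Gamma(iy)|^2\,[R(iy)-1]\,p_j(-iy)\,dy,\\
(h,\ell_j)_\alpha&=\frac1{2\pi}\int_{\mathbb R}|\Gamma(iy)|^2\,iy\,S(iy)\,p_j(-iy)\,dy.
\end{align*}
The first integrand is odd in $y$ when $j$ is odd, and the second when $j$ is even. This proves the first two assertions in Eq.~\eqref{eq:h}. Finally, for small $d>0$,
\[
(h,\ell_0)_\alpha=\frac1{2\pi i}\int_{\re s=d}\Gamma(s)\Gamma(1-s)S(-s)\,ds=\frac1{2\pi i}\int_{\re s=d}\frac{\pi S(s)}{\sin\pi s}\,ds .
\]
The integrand is odd, so the integrals along $\re s=\pm d$ are opposite. They differ by the residue $S(0)$. Thus $(h,\ell_0)_\alpha=S(0)/2=\Gamma(\alpha)R(\alpha)/2=A_\alpha B_\alpha$.
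\end{proof}

\begin{proof}[Proof of Result~\ref{res:center}]
Take $E=i\eta$ with $\eta>0$. By Lemma~\ref{lem:h}, $h-\ell_0$ is orthogonal to $\mathcal O$. The function $t^\alpha h$ has finite norm $\|\cdot\|_0$ and is orthogonal to $\mathcal E$. Equations~\eqref{eq:parity} and \eqref{eq:omega} therefore give
\[
\omega=(h,(1-D)f)_0,\qquad A_\alpha B_\alpha=\tfrac12(h,(1+D)f)_\alpha .
\]
Subtract $\Delta$ times the second identity from the first, use $|f|\le1$, and let $\eta\downarrow0$. This yields a bound valid at finite disorder,
\begin{equation}
|\omega(0)-A_\alpha B_\alpha\Delta|\le\int_0^\infty\left|1-\varphi(Wt)-\Delta t^\alpha\,\frac{1+\varphi(Wt)}2\right||h(t)|\,\frac{dt}t.\label{eq:bound}
\end{equation}
After division by $|\Delta|$, the integrand tends to zero by Eq.~\eqref{eq:assume}. Equation~\eqref{eq:Potter} provides an integrable majorant, because $5\alpha/4<s_*$. The statement about $\xi(0)$ follows on taking real parts, since $\cos\theta>0$.
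\end{proof}

The two known cases serve as checks. Clearly $A_1=1$, as in the Lloyd model. For $\alpha=2$ we use the classical integral
\[
\int_0^\infty e^{-pu}\tanh u\,\frac{du}u=\ln\frac p4+2\ln\frac{\Gamma(p/4)}{\Gamma(p/4+1/2)}.
\]
With $p=1$ it gives $A_2=8\Gamma(3/4)^2/\Gamma(1/4)^2\simeq0.9139$. For box disorder this is the Derrida--Gardner value $\xi(0)\simeq105.045/W^2$. The same integral with $p=2$, after the substitution $u\to2u/\alpha$ in Eq.~\eqref{eq:A}, gives $A_\alpha\to\pi/4$ as $\alpha\to0$. The anomaly thus lengthens $\xi(0)$ by about $27\%$ for the heaviest tails, compared with about $9\%$ for finite variance.

\subsection{Line Shape of the Anomaly}

Let $Q$ be the self-adjoint operator on square-summable sequences defined by the form $q(c)=\|\ell[c]\|_\alpha^2$. Its entries $Q_{ij}=(\ell_i,\ell_j)_\alpha$ are read off from Eq.~\eqref{eq:Gram}, as are those of the square-summable vector
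\[
b_j=(\ell_j,\ell_0)_\alpha=B_\alpha\binom\alpha j,\qquad j=2,4,\dots
\]
By Lemma~\ref{lem:norm} the form is closed, finite sequences are dense in its domain, and
\begin{equation}
\tfrac12J\le Q\le2J,\qquad J=\operatorname{diag}(j^{\alpha-1}).\label{eq:QJ}
\end{equation}
Thus $Q$ has compact resolvent for $\alpha>1$, is the identity for $\alpha=1$, and is compact and injective for $\alpha<1$. In each case it has an orthonormal eigenbasis with eigenvalues $z_n>0$. Let $r_n\ge0$ be the squared components of $b$ in this basis, and define
\begin{equation}
F(z)=\frac z2+B_\alpha-G(z),\qquad G(z)=b\cdot(Q+z)^{-1}b=\sum_n\frac{r_n}{z+z_n}.\label{eq:F}
\end{equation}

\begin{result}\label{res:shape}
The weights obey the sum rule $\sum_nr_n/z_n=B_\alpha(1-A_\alpha)$, and $A_\alpha<1$ for every $\alpha\ne1$. For each fixed $Z$,
\begin{equation}
\omega(E)=\Delta\,F(-iE/\Delta)+o(|\Delta|)\label{eq:scaling}
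\end{equation}
as $W\to0$, uniformly in $|E|\le Z|\Delta|$, $\im E\ge0$.
\end{result}

\begin{proof}
By Lemmas~\ref{lem:norm} and \ref{lem:h}, $h=\ell_0+\ell[c^0]$ with $c_j^0=(\ell_j,h)_1$ and $|c^0|_\alpha<\infty$. Equation~\eqref{eq:h} becomes $b_j=-(\ell_j,\ell[c^0])_\alpha$ and $q(c^0)=B_\alpha(1-A_\alpha)$. For $z>0$, completing the square gives
\begin{align}
G(z)&=\max_c\left\{-2\re(b\cdot c)-q(c)-z|c|_1^2\right\}\nonumber\\
&=q(c^0)-\min_c\left\{q(c-c^0)+z|c|_1^2\right\}.\label{eq:min}
\end{align}
The minimum tends to zero as $z\downarrow0$, as one sees by truncating $c^0$. This proves the sum rule. Since $b_2\neq0$ for $\alpha\ne1$, it gives $A_\alpha<1$. It also shows that $F$ is continuous, including at $z=0$, in every sector $|\arg z|\le\pi-\delta$.

By this continuity and Eq.~\eqref{eq:boundary}, it suffices to prove $\omega/\Delta\to F(z)$ along any sequence with $W\to0$, $\im E>0$ and $-iE/\Delta\to z$. Here $z=0$ or $|\arg z|\le\pi/2+|\theta|<\pi$. Along the sequence,
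\[
D\to1,\qquad\frac{1-D}\Delta\to t^\alpha+zt,\qquad\left|\frac{1-D}\Delta\right|\le C\left(t^{3\alpha/4}+t^{5\alpha/4}+t\right).
\]
Pass to a subsequence on which $f$ converges weak-$*$ in $L^\infty(0,\infty)$ to some $f_*$. Equations~\eqref{eq:omega} and \eqref{eq:parity} give
\begin{gather}
\omega/\Delta\to(\ell_0,f_*)_\alpha+z(\ell_0,f_*)_1,\label{eq:lim1}\\
(\ell_j,f_*)_\alpha+z(\ell_j,f_*)_1=0,\qquad j=2,4,\dots\label{eq:lim2}
\end{gather}

We next identify $f_*$. We have $1-|D|^2\ge1-|\varphi(Wt)|^2$. The right-hand side divided by $|\Delta|$ converges to $2t^\alpha\cos\theta$, boundedly on compact intervals. Since $\omega=O(|\Delta|)$, Eq.~\eqref{eq:energy} and weak lower semicontinuity give $\|f_*\|_\alpha<\infty$. By Lemma~\ref{lem:norm}(b), $c_j=(\ell_j,f_*)_1$ satisfies $|c|_\alpha<\infty$.

By Eq.~\eqref{eq:parity}, the function $\tilde f=(1+D)f/2$ has $(\ell_j,\tilde f-\ell_0)_0$ equal to zero for odd $j$, and equal to $(\ell_j,\tilde f)_1/j$ for even $j\ge2$. These relations pass to the limit $f_*$, because $\ell_j$ and $\ell_j/t$ are integrable. So $f_*-\ell_0-\ell[c]$ integrates to zero against $e^{-t}$ times any polynomial. Its product with $e^{-t/2}$ lies in $L^2(dt)$. Completeness of the Laguerre functions now gives $f_*=\ell_0+\ell[c]$.

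Equation~\eqref{eq:lim2} therefore reads
\[
(\ell_j,\ell[c])_\alpha+zc_j=-b_j.
\]
If $z=0$, this implies $q(c-c^0)=0$, so $c=c^0$. If $z\neq0$, then $c$ is square summable. This is clear for $\alpha\ge1$. For $\alpha<1$, we have $zc_j=-(\ell_j,t^{\alpha-1}f_*)_1$ and $\|t^{\alpha-1}f_*\|_{2-\alpha}=\|f_*\|_\alpha$, so Lemma~\ref{lem:norm}(b) gives $|c|_{2-\alpha}<\infty$. Hence $c$ belongs to the form domain and $c=-(Q+z)^{-1}b$.

In both cases the limit in Eq.~\eqref{eq:lim1} is $B_\alpha+b\cdot c+z/2=F(z)$. It does not depend on the subsequence.
\end{proof}

From now on we take $v$ symmetric, so that $\Delta>0$. The real and imaginary parts of Eq.~\eqref{eq:scaling} at $E=\Delta x$ are
\begin{align}
\frac{\kappa(\Delta x)}\Delta&\to\Psi(x)=B_\alpha-\sum_n\frac{r_nz_n}{z_n^2+x^2},\label{eq:dip}\\
\frac{\mathcal N(\Delta x)-1/2}\Delta&\to\nu(x)=\frac x{2\pi}+\frac1\pi\sum_n\frac{r_nx}{z_n^2+x^2}.\label{eq:peak}
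\end{align}
For $\alpha\neq1$, $\Psi$ increases strictly with $|x|$ from $A_\alpha B_\alpha$ to the random-phase value. The same positive weights produce the dip of $\kappa$ and the peak of the density of states. This is the exact form of the connection proposed in Ref.~\cite{KA}.

For $\alpha=2$, Eq.~\eqref{eq:two} shows that $z_n\ge2$. The matrix is tridiagonal, with $Q_{jj}=3j/2$ and $Q_{j,j+2}=(j+1)/4$, and $b=(1/4,0,\dots)$. The line shape of Refs.~\cite{DG,Tessieri} then takes the form
\begin{equation}
G(z)=\cfrac{1/16}{z+3-\cfrac{(3/4)^2}{z+6-\cfrac{(5/4)^2}{z+9-\cdots}}}.
\end{equation}
Its first approximant gives $\nu'(0)\approx(1+1/72)/2\pi$, the value obtained from degenerate perturbation theory \cite{KW}.

\subsection{Cusp of the Density of States}

The scaled density of states is $\varrho(x)=\nu'(x)$. It is the weak-disorder limit of the density of states at $E=\Delta x$, in the sense of averages over fixed intervals of $x$.

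\begin{result}\label{res:cusp}
For $\alpha<1$ put $\chi=(4\alpha-1)/(1-\alpha)$.
\begin{enumerate}
\item[(i)] For $1\le\alpha\le2$, $\varrho$ is analytic in the strip $|\im x|<1/2$.
\item[(ii)] For $2/5<\alpha<1$, $\varrho$ is continuously differentiable.
\item[(iii)] For $1/4<\alpha\le2/5$, $\varrho$ is continuous but not differentiable at $0$. If $\alpha<2/5$, then $\varrho(0)-\varrho(x)\asymp|x|^\chi$ as $x\to0$.
\item[(iv)] For $\alpha\le1/4$, $\nu(x)/x\to\infty$ as $x\to0$. If $\alpha<1/4$, then $\nu(x)/x\asymp|x|^\chi$.
\end{enumerate}
\end{result}

\begin{proof}
Part (i) follows from Eq.~\eqref{eq:peak}, since $z_n\ge1/2$ and $\sum r_n<\infty$.

Let $\alpha<1$, so that $s_*=2\alpha$. Lemmas~\ref{lem:norm}(b) and \ref{lem:h} give $|c^0|_\beta<\infty$ for $0<\beta<\min(4\alpha,2)$. For $\alpha>1/4$ the vector $c^0$ is thus square summable, and $Qc^0=-b$. Its spectral measure is the finite measure
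\[
P=\sum_nr_nz_n^{-2}\,\delta_{z_n},
\]
so $\varrho$ is continuous. For $\alpha>2/5$ we may take $\beta=2-\alpha$. Inverting Eq.~\eqref{eq:QJ} then gives $\sum r_nz_n^{-3}\le2|c^0|_{2-\alpha}^2<\infty$. The series for $\varrho'$ converges uniformly, which proves (ii).

For $\alpha\le2/5$ we need the precise decay of $c^0$. At large $u$,
\[
uY(u)=2e^{-2\alpha u}+O(e^{-s_1u}),\qquad s_1=\min(4\alpha,1+\alpha)>2\alpha .
\]
The term $2e^{-2\alpha u}/u$ contributes exactly $-\ln(1-s^2/4\alpha^2)$ to $\ln R$. Hence $(1-s^2/4\alpha^2)R(s)$ is analytic and nonzero for $|\re s|<s_1$, and obeys the same estimate on vertical lines. Moving the contour in Eq.~\eqref{eq:hdef} past $s=2\alpha$ gives
\[
h(t)=h_0t^{-2\alpha}+h_1(t),\qquad h_0\ne0,\qquad|h_1(t)|\le C_dt^{-d}\quad(2\alpha<d<s_1).
\]
Darboux's method applied to Eq.~\eqref{eq:pj} gives, for even $j\to\infty$,
\[
(\ell_j,t^{-2\alpha})_1=\Gamma(1-2\alpha)\,p_j(1-2\alpha)\sim2^{1-2\alpha}j^{-2\alpha}.
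\]
Choose $4\alpha<\beta<\min(2,2s_1)$. Then $\|h_1\|_\beta<\infty$, so by Lemma~\ref{lem:norm}(b) the sum of $|(\ell_j,h_1)_1|^2$ over $L<j\le2L$ is $O(L^{1-\beta})$. Therefore
\begin{equation}
\sum_{L<j\le2L}|c^0_j|^2\asymp L^{1-4\alpha}\qquad(L\to\infty).\label{eq:dyadic}
\end{equation}

We also need an elementary Tauberian fact. If $\Pi$ is a finite positive measure on $(0,\infty)$ and $0<p<1$, then, as $z\downarrow0$,
\begin{equation}
\int\frac z{z+s}\,d\Pi(s)\asymp z^p\quad\Longrightarrow\quad\Pi((0,z])\asymp z^p.\label{eq:Tauber}
\end{equation}
The upper bound holds because the integrand is at least $1/2$ on $(0,z]$. By partial integration, the range $s>\Lambda z$ then contributes at most $C\Lambda^{p-1}z^p$. Choosing $\Lambda$ large bounds $\Pi((0,\Lambda z])$ from below.

For (iii), Eq.~\eqref{eq:QJ} and monotonicity of the operator inverse give
\begin{equation}
\int\frac z{z+s}\,dP(s)=z\,c^0\cdot(Q+z)^{-1}c^0\asymp\sum_j\frac{z\,|c_j^0|^2}{z+j^{\alpha-1}}.\label{eq:Pz}
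\end{equation}
Split the sum at $j=z^{-1/(1-\alpha)}$ and apply Eq.~\eqref{eq:dyadic}. The sum is $\asymp z^\chi$ for $1/4<\alpha<2/5$, and $\asymp z\ln(1/z)$ for $\alpha=2/5$. On the other hand, Eq.~\eqref{eq:peak} gives
\[
\varrho(0)-\varrho(x)=\frac1\pi\int\frac{x^2(3s^2+x^2)}{(s^2+x^2)^2}\,dP(s).
\]
The integrand is positive, at least $1$ for $s\le|x|$, and at most $C|x|/(|x|+s)$. With Eq.~\eqref{eq:Tauber} this proves the claim for $\alpha<2/5$. For $\alpha=2/5$, differentiability of the even function $\varrho$ would force $P((0,z])=o(z)$. The left side of Eq.~\eqref{eq:Pz} would then be $o(z\ln(1/z))$, a contradiction.

For (iv), use the finite measure $P_1=\sum_nr_nz_n^{-1}\delta_{z_n}$. By Eq.~\eqref{eq:min} and Lemma~\ref{lem:norm}(a),
\[
\int\frac z{z+s}\,dP_1(s)=G(0)-G(z)\asymp\sum_j\frac{z\,j^{\alpha-1}|c_j^0|^2}{z+j^{\alpha-1}}.
\]
Divide by $z$ and let $z\downarrow0$. Equation~\eqref{eq:dyadic} gives $\sum r_nz_n^{-2}=\infty$ for $\alpha\le1/4$, so $\nu(x)/x\to\infty$ by monotone convergence. For $\alpha<1/4$ the same splitting shows that the sum is $\asymp z^{1+\chi}$, where $1+\chi=3\alpha/(1-\alpha)$ lies in $(0,1)$. For $x>0$,
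\[
\nu(x)-\frac x{2\pi}=\frac1\pi\int\frac{sx}{s^2+x^2}\,dP_1(s).
\]
The integrand is at most $Cx/(x+s)$, which gives the upper bound. By Eq.~\eqref{eq:Tauber}, $P_1((\delta x,x])\asymp x^{1+\chi}$ for a small fixed $\delta$, which gives the lower bound.
\end{proof}

Box disorder falls under (i). In the scaling limit, the cusp-like feature seen in Ref.~\cite{KA} is an analytic peak whose height does not depend on $W$ and whose width is proportional to $W^2$. It becomes singular only for tails with $\alpha\le2/5$.

\subsection{Convergence of the KPM Estimate}

\begin{result}\label{res:KPM}
Let $v$ be bounded and symmetric, and let the kernel satisfy Eq.~\eqref{eq:kernel}. Suppose that $W\to0$ with
\[
M^3\Delta\to\infty,\qquad N\Delta/\ln M\to\infty,\qquad M\Delta/a\to\tau\in[0,\infty].
\]
Then, with the $r_n$ and $z_n$ of $\alpha=2$,
\begin{equation}
\frac{\kappa_{M,N}}\Delta\to\Phi(\tau)=\frac14-\sum_nr_n\int_0^\tau e^{-z_ns}\,g(s/\tau)\,ds,\label{eq:Phi}
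\end{equation}
where $\Phi(0)=1/4$ and $\Phi(\infty)=A_2/4$.
\end{result}

\begin{proof}
We first remove the finite size. The expansion
\begin{equation}
\ln|y-y'|=-\ln2-2\sum_{m\ge1}\frac{T_m(y)T_m(y')}m\label{eq:log}
\end{equation}
shows that $\kappa_{M,N}=N^{-1}\langle\operatorname{Tr}U(\mathcal H)\rangle$, where $U(a\cos\vartheta)$ is the convolution of $K_M$ with $\ln|a\cos\vartheta|$. Split $\ln|\cos\vartheta|$ into $\max(\ln|\cos\vartheta|,-\ln M)$ and a remainder of $L^1$ norm $O(1/M)$. Since $\|K_M\|_{L^1}\le C$, the first part contributes $O(\ln M)$ to the total variation of $U$. The second contributes $O(1)$ by Bernstein's inequality. Cutting a bond is a perturbation of rank two, so the averaged counting function per site differs from $\mathcal N$ by at most $2/N$. Hence
\[
\kappa_{M,N}-\kappa_{M,\infty}=O(N^{-1}\ln M)=o(\Delta).
\]
Equations~\eqref{eq:Thouless} and \eqref{eq:log} also give
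\begin{equation}
\kappa_{M,\infty}=\int_{-\pi}^\pi K_M(\vartheta)\,\kappa(a\sin\vartheta)\,d\vartheta.\label{eq:conv}
\end{equation}

Outside the anomalous window we use the usual Pr\"ufer calculation \cite{PF}. Let $E=2\cos k$ with $0<|E|\le1$, and put $\lambda=Wv/(2\sin k)$. One step multiplies the Pr\"ufer amplitude by $|1+i\lambda(1-w)|$. It maps the phase factor $w$, of modulus one, to $e^{-2ik}[w+i\lambda(1-w)^2+O(W^2)]$. Since $\langle\lambda\rangle=0$, stationarity gives $(e^{2ijk}-1)\langle w^j\rangle=O(W^2)$ for $j=1,2$. Thus
\[
\kappa(E)=\tfrac12\langle\lambda^2\rangle\re\langle(1-w)^2\rangle+O(W^3)=\frac\Delta{4-E^2}\left[1+O\left(W+\frac\Delta{|E|}\right)\right].
\]
Use this for $|E|>Z\Delta$ and Eq.~\eqref{eq:dip} for $|E|\le Z\Delta$, and let $Z\to\infty$. For $\delta\le1$ we obtain
\begin{equation}
\limsup_{W\to0}\ \sup_{|E|\le\delta}\left|\frac{\kappa(E)}\Delta-\Psi\left(\frac E\Delta\right)\right|\le C\delta^2.\label{eq:uniform}
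\end{equation}

In Eq.~\eqref{eq:conv}, the range $|\vartheta|>\delta/a$ contributes $O(M^{-3})=o(\Delta)$ for fixed $\delta$, because $\kappa$ is bounded on $[-a,a]$. In the remaining range we apply Eq.~\eqref{eq:uniform}. Replacing $\sin\vartheta$ by $\vartheta$ inside $\Psi$ costs another $O(\delta^2)$, since $x\Psi'(x)$ is bounded. Letting $\delta\to0$ after $W\to0$ gives
\[
\frac{\kappa_{M,\infty}}\Delta=\int_{-\pi M}^{\pi M}\frac{K_M(u/M)}M\,\Psi\left(\frac{au}{M\Delta}\right)du+o(1).
\]
By Eq.~\eqref{eq:kernel}, $K_M(u/M)/M$ is bounded by $C(1+|u|)^{-4}$ and converges to $\pi^{-1}\int_0^1g(s)\cos us\,ds$. Its integral equals one. Dominated convergence gives the stated values at $\tau=0$ and $\tau=\infty$. For $0<\tau<\infty$, insert $z_n/(z_n^2+x^2)=\int_0^\infty e^{-z_ns}\cos xs\,ds$ in Eq.~\eqref{eq:dip}. Fourier inversion then gives Eq.~\eqref{eq:Phi}.
\end{proof}

For the Jackson kernel $g'(s)=-\pi(1-s)\sin\pi s<0$ on $(0,1)$, so $\Phi$ is strictly decreasing. For box disorder the estimated localization length is asymptotic to $24/[W^2\Phi(\tau)]$, which rises from $96/W^2$ to $105.045/W^2$. In the regime of Result~\ref{res:KPM}, the estimate is therefore asymptotically correct if and only if $MW^2\to\infty$. A longer chain cannot make up for too few moments. With the value $M=2048$ used in Ref.~\cite{KA} and $a\approx2$, one has $\tau\approx43W^2$, which places the crossover near $W\approx0.15$.

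The choice of kernel fixes the rate of convergence. Extending $g$ by zero, we have
\[
\Phi(\tau)-\Phi(\infty)=\sum_nr_n\int_0^\infty e^{-z_ns}\,[1-g(s/\tau)]\,ds .
\]
The Jackson profile has $1-g(s)\sim\pi^2s^2/2$ at small $s$. For the flat-top profile we use $z_n\ge2$ and the sum rule. This gives
\begin{align}
\Phi(\tau)-\Phi(\infty)&\sim\frac{\pi^2}{\tau^2}\sum_n\frac{r_n}{z_n^3}&&\text{(Jackson, }\tau\to\infty),\\
0\le\Phi(\tau)-\Phi(\infty)&\le\frac{1-A_2}4\,e^{-\tau}&&\text{(flat-top)}.
\end{align}
In the weak-disorder limit, a relative accuracy $\epsilon$ thus requires $M\asymp W^{-2}\epsilon^{-1/2}$ moments with the Jackson kernel. With the flat-top kernel, $M=O(W^{-2}\ln(1/\epsilon))$ suffices.

\section{Conclusions\label{sec:conclusions}}

We have solved the band-center anomaly of the weakly disordered Anderson chain for every stability index $0<\alpha\le2$. The factor $A_\alpha$ of Eq.~\eqref{eq:A} extends the Kappus--Wegner constant to disorder of infinite variance. The anomaly lengthens the localization length for every index except that of the Cauchy distribution.

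The dip of the inverse localization length and the peak of the density of states come from one positive spectral measure. For box disorder the scaled peak is analytic. A true cusp appears at $\alpha=2/5$, and the peak becomes infinitely high at $\alpha=1/4$. These statements concern the scaling limit; we have not addressed regularity at fixed $W$.

For bounded disorder, Eq.~\eqref{eq:Phi} proves the numerical finding of Khan and Amin and shows that it requires $M\gg W^{-2}$. It applies to the disorder-averaged estimate, so the statistical error of a finite sample must be controlled separately.

\end{document}
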